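\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\proof}{{\sc Proof.} \quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\begin{document}
\title{Sustained oscillations in a Keller-Segel-consumption system\\
with logarithmic sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper concerns the no-flux problem for
\[
 \left\{\begin{array}{l}
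 u_t=\Delta u-\chi\na\cdot\big(\frac uv\na v\big),\\[1mm]
 v_t=D\Delta v-uv,
 \end{array}\right.
\]
in smoothly bounded domains $\Om\subset\R^n$. Its spatially homogeneous solutions are linearly stable.
Stabilization in the sense that
\[
 u(\cdot,t)\to\frac1{|\Om|}\io u_0 \qquad\mbox{and}\qquad \frac{\na v(\cdot,t)}{v(\cdot,t)}\to0
 \qquad\mbox{as } t\to\infty \qquad\qquad(\star)
\]
is known for large data when $n=1$, and for data of small mass when $n=2$.

\smallskip\noindent
We show that ($\star$) is false in general. For all $n\ge2$, $\chi>0$ and $D>0$ there is a domain,
diffeomorphic to a ball, in which the system has a positive classical solution such that $u$ and
$\na v/v$ are periodic in time and $u$ is not stationary. The domain can be chosen to have unit volume,
and the mass can be chosen arbitrarily small. In particular, the known planar mass threshold for ($\star$)
necessarily depends on the domain.

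\smallskip\noindent
{\bf Key words:} chemotaxis; singular sensitivity; large time behavior; periodic solution; thin channels\\
{\bf MSC 2020:} 35B10 (primary); 35B40, 35B25, 34C25, 35Q92, 92C17 (secondary)
\end{abstract}

\section{Introduction}

Bacteria which climb the gradient of a nutrient that they use up themselves are commonly described by
systems of the form
\begin{equation}\label{gen}
 \left\{\begin{array}{l}
 u_t=\Delta u-\na\cdot\big(uS(v)\na v\big),\\[1mm]
 v_t=D\Delta v-uv
 \end{array}\right.
\end{equation}
(\cite{KS}; see \cite{LW} for a survey). If $S$ is constant and the boundary is impermeable, then patterns in
(\ref{gen}) tend to be transient. For $S\equiv D=1$, all solutions in smoothly bounded planar domains,
convex or not, are global and become homogeneous, and the same large time behavior is exhibited by certain weak
solutions in convex three-dimensional domains (\cite{TW}, \cite{JWZ}).

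Much less is known for the choice $S(v)=\chi/v$ originally made by Keller and Segel, that is, for
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\Delta u-\chi\na\cdot\big(\frac uv\na v\big),\qquad & x\in\Om,\ t>0,\\[1mm]
 v_t=D\Delta v-uv, & x\in\Om,\ t>0,\\[1mm]
 \frac{\pa u}{\pa\nu}=\frac{\pa v}{\pa\nu}=0, & x\in\pa\Om,\ t>0.
 \end{array}\right.
\end{equation}
Here the decay of $v$ does not weaken the taxis, because cells respond only to $w:=-\ln v$. Smooth positive
solutions satisfy
\begin{equation}\label{en}
 \frac d{dt}\bigg\{\io u\ln u+\frac\chi2\io|\na w|^2\bigg\}+\io\frac{|\na u|^2}u+\chi D\io|\Delta w|^2
 =\chi D\io|\na w|^2\Delta w .
\end{equation}
The right-hand side vanishes when $n=1$, and in this case large-data solutions are known to stabilize
(\cite{TWW}, \cite{LZ}). In higher dimensions, smallness conditions have been needed (cf.~\cite{WXY} for the
Cauchy problem). For $n=2$ and $\chi=D=1$, global generalized solutions exist for data of any size
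(\cite{W1}), and there is $m_\star(\Om)>0$ such that whenever $\io u_0\le m_\star(\Om)$, these
become smooth and satisfy
\begin{equation}\label{conv}
 u(\cdot,t)\to\frac1{|\Om|}\io u_0\quad\mbox{and}\quad\frac{\na v(\cdot,t)}{v(\cdot,t)}\to0
 \quad\mbox{in }L^\infty(\Om)\qquad\mbox{as }t\to\infty
\end{equation}
(\cite{W2}, \cite{Black}). Whether (\ref{conv}) holds without any such restriction seems to have remained open.
Linear theory gives no reason to doubt it. At the homogeneous state with density $\bar u>0$, a Neumann eigenvalue
$\lambda>0$ of $-\Delta$ leads to the characteristic equation $(z+\lambda)(z+D\lambda)+\chi\bar u\lambda=0$, and its
roots always have negative real parts.

{\bf Main results.} \quad
We answer this question in the negative, for all values of the parameters.

\begin{theo}\label{theo1}
Let $n\ge2$, $\chi>0$, $D>0$ and $m_0>0$. Then there exist a bounded domain $\Om\subset\R^n$ with smooth boundary,
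diffeomorphic to a ball and with $|\Om|=1$, numbers $T>0$ and $\varrho\in(0,1)$, and positive functions
$u,v\in C^\infty(\overline\Om\times\R)$ solving (\ref{0}), such that
\[
 u(\cdot,t+T)=u(\cdot,t),\qquad v(\cdot,t+T)=\varrho\, v(\cdot,t)\qquad\mbox{and}\qquad\io u(\cdot,t)<m_0
 \qquad\mbox{for all }t\in\R,
\]
and such that $u_t\not\equiv0$. In particular, both statements in (\ref{conv}) fail.
\end{theo}

The mass is invariant under the natural scaling of (\ref{0}) when $n=2$, so a threshold common to all planar domains
might have been expected. Theorem \ref{theo1} shows that there is none. Our domains depend on $\chi$ and $D$ and are far
from convex. We make no claim about convex domains, or about the stability of the periodic solutions.

The domain will consist of chambers with volumes $V_1,\dots,V_N$, arranged in a row and joined by thin channels with
conductances $c_1,\dots,c_{N-1}$. In the limit of vanishing channel width, (\ref{0}) turns into the compartment system
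\begin{equation}\label{ode}
 \left\{\begin{array}{l}
 \displaystyle V_i\frac{du_i}{dt}=-\sum_{j\sim i}c_{ij}\big\{\alpha(w_i-w_j)u_i-\alpha(w_j-w_i)u_j\big\},\\[4mm]
 \displaystyle V_i\frac{dw_i}{dt}=V_iu_i-D\sum_{j\sim i}c_{ij}\big(e^{w_i-w_j}-1\big),
 \end{array}\right.\qquad i\in\{1,\dots,N\}.
\end{equation}
Here $j\sim i$ means $|i-j|=1$, $c_{i,i+1}=c_{i+1,i}:=c_i$, and
\begin{equation}\label{alpha}
 \alpha(y):=\bigg\{\int_0^1(1-s+se^y)^{-\chi}ds\bigg\}^{-1},\qquad y\in\R.
\end{equation}
We always regard (\ref{ode}) as a system on a level set of the conserved mass $\sum V_iu_i$, and we identify
vectors $w$ which differ by a multiple of $(1,\dots,1)$. A nonconstant periodic orbit is called {\em nondegenerate} if
$1$ is an algebraically simple Floquet multiplier.

\begin{theo}\label{theo2}
Let $\chi>0$ and $D>0$. Then there exist $N\ge2$ and positive numbers $V_1,\dots,V_N$ and $c_1,\dots,c_{N-1}$ such that
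(\ref{ode}) has a nondegenerate periodic orbit along which $(u_1,\dots,u_N)$ is positive and not constant in time.
\end{theo}

{\bf Main ideas.} \quad
At high densities, (\ref{ode}) is a small perturbation of a Hamiltonian chain of masses and nonlinear springs.
The perturbation consists of a friction and of a term without sign, which is a discrete relative of the right-hand side in
(\ref{en}). If a spring is replaced by $k$ springs in series, each stretched as much as the original one, then the second
term gains a factor $k$ over the first. Its time average need not vanish on orbits in $1:2$ resonance, so that it can
compensate the friction (Lemmata \ref{lem31}--\ref{lem33}). The classical criterion of Pontryagin \cite{Pon} then yields a
periodic orbit (Lemma \ref{lem21}). For $\chi=2$ the relevant term vanishes identically, but it can be restored by
inserting very small additional chambers (Lemma \ref{lem35}).

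The use of thin channels to create patterns goes back to Matano \cite{Mat}, and reductions of semilinear
reaction-diffusion systems to ODEs in such domains are due to Hale and Vegas \cite{HV} and to Morita and Jimbo \cite{MJ}.
In (\ref{0}) the cross-diffusion remains active inside the channels, which is the origin of (\ref{alpha}). Instead of
constructing an invariant manifold, we derive estimates for periodic linear problems which are independent of the channel
width (Lemmata \ref{lem41}--\ref{lem43}), and then apply Schauder's theorem.

\section{Preliminaries}

Throughout, $\T:=\R/2\pi\mathbb Z$, a prime on a function of $\tau\in\T$ denotes $\frac d{d\tau}$, and $\langle f\rangle$
is the mean of $f$ over $\T$. A zero of a $C^1$ map between Banach spaces is {\em regular} if the derivative
there is an isomorphism. Recall that a nonconstant solution $\xi\in C^1(\T)$ of $\omega\xi'=X(\xi)$ represents a
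nondegenerate orbit of the vector field $X$ if all periodic solutions $(\tilde\xi,\tilde\omega)$ of
\begin{equation}\label{var}
 \omega\tilde\xi'+\tilde\omega\xi'=dX(\xi)\tilde\xi
\end{equation}
are multiples of $(\xi',0)$. The converse holds if $\xi$ runs through the orbit once.

A triple $(g,r,b)$ of smooth functions on $[-1,1]$ will be called {\em admissible} if $g$ and $r$ are odd, $g'>0$,
$b(0)>0$, and
\begin{equation}\label{adm}
 \begin{array}{c}
 g(y)=y+g_3y^3+g_5y^5+O(y^7),\qquad r(y)=r_3y^3+O(y^5),\\[1mm]
 \mbox{where}\quad g_3\ne0,\quad 5g_5\ne9g_3^2\quad\mbox{and}\quad r_3\ne0 .
 \end{array}
\end{equation}
We put $\Phi(y):=\int_0^yg$. A {\em chain} consists of positive masses $V_1,\dots,V_M$ and positive spring constants
$\kappa_1,\dots,\kappa_{M-1}$. For a curve $w$ in $W:=\{w\in\R^M\,|\,\sum V_iw_i=0\}$ we write
$y_i:=w_i-w_{i+1}$ and $m_i:=\frac12(w_i+w_{i+1})$, and with $V:={\rm diag}(V_i)$ we let
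\[
 U(w):=\sum_i\kappa_i\Phi(y_i),\qquad H(w,\dot w):=\frac12V\dot w\cdot\dot w+U(w),\qquad
 P(w,\dot w):=\sum_i\kappa_i\big\{r(y_i)\dot m_i\dot y_i+b(y_i)\dot y_i^2\big\}.
\]
Given a linear functional $\ell$ which fixes the phase, we consider the problem
\begin{equation}\label{P}
 \omega^2Vw''+\na U(w)+\mu Vw'=0,\qquad\av{P(w,w')}=0,\qquad\ell(w)=0
\end{equation}
for $(w,\omega,\mu)\in C^2(\T;W)\times(0,\infty)\times\R$ with $|y_i|<1$. The left-hand side of the first equation is
viewed as an element of $C^0(\T;\{f\,|\,\sum f_i=0\})$. The auxiliary parameter $\mu$ is the usual device to break
energy conservation (cf.~\cite{Dod}). A regular solution is nonconstant and has $\mu=0$. Moreover, $\ell(w')\neq0$,
since otherwise $(w',0,0)$ would belong to the kernel of the linearization.

The following version of Pontryagin's criterion explains the role of (\ref{P}).

\begin{lem}\label{lem21}
Let $(w^0,\omega^0,0)$ be a regular solution of (\ref{P}). Let $X_\delta$, $\delta\in[0,\delta_0)$, be vector fields on a
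neighborhood of the loop $(w^0,\omega^0(w^0)')$ in $W\times W$, of class $C^5$ jointly with $\delta$, such that
$X_0(w,q)=(q,-V^{-1}\na U(w))$. Assume that with some $\lambda\in\R$ their trajectories satisfy
\begin{equation}\label{21.1}
 \big(H(w,\dot w)\big)^{\textstyle\cdot}=-\delta P(w,\dot w)-\delta\lambda\sum_i\kappa_ig(y_i)\dot m_i\dot y_i+O(\delta^2).
\end{equation}
Then for all small $\delta>0$, $X_\delta$ has a nondegenerate periodic orbit which tends to the given loop as
$\delta\searrow0$.
\end{lem}
\proof
Along trajectories of $X_0$, the derivative of $\frac16\sum V_i\dot w_i^3$ equals $-\sum\kappa_ig(y_i)\dot m_i\dot y_i$.
Hence $H_\delta:=H(w,\dot w)-\frac{\delta\lambda}6\sum V_i\dot w_i^3$, viewed as a function of $\xi=(w,q)$, satisfies
$dH_\delta X_\delta=-\delta P_\delta$, where $P_\delta$ is of class $C^3$ jointly with $\delta$ and $P_0=P$. For every loop $\xi$
and every $\omega$ we thus have
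\begin{equation}\label{21.2}
 \av{dH_\delta(\xi)\big(\omega\xi'-X_\delta(\xi)\big)}=\delta\av{P_\delta(\xi)} .
\end{equation}
For $\delta=0$, the problem
\begin{equation}\label{21.3}
 \omega\xi'-X_\delta(\xi)+\frac\mu\omega(0,q)=0,\qquad\av{P_\delta(\xi)}=0,\qquad\ell(w)=0
\end{equation}
is equivalent to (\ref{P}). By the implicit function theorem it has a regular solution for all small $\delta$.
Since $\av{dH_\delta(\xi)(0,q)}$ is close to $\av{Vq\cdot q}>0$, (\ref{21.2}) shows that $\mu=0$.

Now let $(\tilde\xi,\tilde\omega)$ solve (\ref{var}) with $X=X_\delta$ and $\delta>0$. After subtracting a multiple of
$(\xi',0)$ we may assume that $\ell(\tilde w)=0$. Differentiating (\ref{21.2}) gives $\av{dP_\delta(\xi)\tilde\xi}=0$. Therefore
$(\tilde\xi,\tilde\omega,0)$ solves the linearization of (\ref{21.3}), and hence vanishes.
\qed

\section{The compartment system. Proof of Theorem \ref{theo2}}

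\subsection{A chain in which gain and friction balance}

In this part we fix an admissible triple and construct a chain for which (\ref{P}) has a regular solution. Its motion will
be close to that of two weakly coupled linear oscillators with frequencies $1$ and $2$. We begin with the
corresponding averaged problem.

For small $a=(a_1,a_2)$ with $a_1a_2\ne0$ and for $\varphi\in\R$, let $\xi:=a_1\cos\tau$ and $\eta:=a_2\cos(2\tau+\varphi)$,
and let $\zeta$ be the small constant for which $\av{g(\zeta+\xi+\eta)}=0$. With $y:=\zeta+\xi+\eta$ and
$m:=\frac12(\xi-\eta)$ we define
\[
 h:=\av{\Phi(y)},\qquad\Lambda:=\frac{4h_{a_1}}{a_1}-\frac{h_{a_2}}{a_2}\qquad\mbox{and}\qquad
 \Theta:=-\frac{\av{r(y)m'y'}}{b(0)(a_1^2+16a_2^2)} .
\]

\begin{lem}\label{lem31}
There is a point $(a_1,a_2,0)$ at which $|y|<1$, $h_\varphi=0$ and $\Theta>0$, and at which the Jacobian of
$(h_\varphi,\Lambda,\Theta)$ with respect to $(a_1,a_2,\varphi)$ is invertible.
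\end{lem}
\proof
As $h$ is even in $\varphi$, we have $h_\varphi=0$ whenever $\varphi=0$. The Jacobian at such points is therefore invertible if
$h_{\varphi\varphi}\ne0$ and $\det\frac{\pa(\Lambda,\Theta)}{\pa(a_1,a_2)}\ne0$. Since
$\av{(\xi+\eta)^3}=\frac34a_1^2a_2\cos\varphi$, we have $\zeta=-\frac34g_3a_1^2a_2\cos\varphi+O(|a|^5)$ and
\begin{align*}
 h&=\tfrac12\av{(\xi+\eta)^2}+\tfrac{g_3}4\av{(\xi+\eta)^4}+\tfrac{g_5}6\av{(\xi+\eta)^6}
   -\tfrac9{32}g_3^2a_1^4a_2^2\cos^2\varphi+O(|a|^8)\\
  &=\frac{a_1^2+a_2^2}4+\frac{3g_3}{32}\big(a_1^4+4a_1^2a_2^2+a_2^4\big)+h_6(a)
   +\frac{5g_5-9g_3^2}{64}\,a_1^4a_2^2\cos2\varphi+O(|a|^8),
\end{align*}
where $h_6$ is a homogeneous polynomial of degree six. For $\varphi=0$ we have $m''=\frac12(4\eta-\xi)$, and the only nonzero
contribution to $\av{m''(\xi+\eta)^4}$ is $10\av{\xi^2\eta^3}=\frac{15}8a_1^2a_2^3$. An integration by parts thus shows that
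\[
 \av{r(y)m'y'}=-\frac{r_3}4\av{m''y^4}+O(|a|^7)=-\frac{15r_3}{32}a_1^2a_2^3+O(|a|^7).
\]
All remainders are Taylor remainders of smooth functions and may be differentiated. For $\varphi=0$ and $a_1$ comparable to
$|a_2|$ we obtain
\[
 \Lambda=\frac32+\frac{3g_3}8\big(2a_1^2+7a_2^2\big)+O(|a|^4),\qquad
 \Theta=\frac{15r_3}{32b(0)}\cdot\frac{a_1^2a_2^3}{a_1^2+16a_2^2}+O(|a|^5).
\]
We take $a_1>0$ small and $a_2:=a_1\,{\rm sgn}\,r_3$. Then $\Theta>0$ and $h_{\varphi\varphi}\ne0$ by (\ref{adm}). To leading order,
$(a_1\Lambda_{a_1},a_2\Lambda_{a_2})$ is a nonzero multiple of $(4,14)$, and $(a_1\Theta_{a_1},a_2\Theta_{a_2})$ is a nonzero
multiple of $(32,19)$. These vectors are linearly independent.
\qed

We fix this point, and let $\beta:=\Lambda$ and $s:=1/\Theta$ be evaluated there. Given integers $k,l\ge2$, we put
\[
 \gamma:=\frac sk,\qquad\theta:=\frac kl,\qquad\gamma_-:=\frac12\qquad\mbox{and}\qquad\gamma_+:=2+\frac{\gamma\beta}2 .
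\]
Our chain has $M=2l+k+1$ nodes. The nodes $1$, $l+1$, $l+k+1$ and $M$ have mass $1$, and all others have a small mass
$\sigma$. The first $l$ springs have constant $\gamma_-l$, the next $k$ have constant $\gamma k$, and the last $l$ have constant
$\gamma_+l$.

Let us first set $\sigma=0$. Suppose that $w$ takes the values $kx_1,\dots,kx_4$ at the heavy nodes, where $\sum x_i=0$, and is
affine in between. Write $y_-$, $y$ and $y_+$ for $x_1-x_2$, $x_2-x_3$ and $x_3-x_4$, and $m_-$, $m$ and $m_+$ for the
corresponding arithmetic means. Summing over the springs, we find that $U=k^2U_\theta$ and $P=k^2P_\theta$, where
\begin{align*}
 U_\theta&:=\gamma\Phi(y)+\sum_\pm\gamma_\pm\frac{\Phi(\theta y_\pm)}{\theta^2},\\
 P_\theta&:=s\,r(y)m'y'+\gamma b(y)y'^2+\sum_\pm\gamma_\pm\Big\{\frac{k\,r(\theta y_\pm)}\theta m_\pm'y_\pm'+b(\theta y_\pm)y_\pm'^2\Big\}.
\end{align*}
The first term in $P_\theta$ does not become small with $\gamma$, which is the amplification mentioned in the introduction.
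Problem (\ref{P}) now becomes
\begin{equation}\label{four}
 \omega^2x''+\na U_\theta(x)+\mu x'=0,\qquad\av{P_\theta}=0,\qquad\av{(x_2-x_1)\sin\tau}=0 .
\end{equation}

\begin{lem}\label{lem32}
There exist $k$ and $l$ such that $\gamma_+>0$ and (\ref{four}) has a regular solution with $|y|<1$ and $\theta|y_\pm|<1$.
\end{lem}
\proof
For fixed $k$, problem (\ref{four}) depends smoothly on $\theta$ up to $\theta=0$. It is therefore enough to find a regular solution
for $\theta=0$ and some large $k$, and then to take $l$ large. Let $\xi:=\frac12(x_2-x_1)$, $\eta:=\frac12(x_4-x_3)$ and
$\zeta:=\frac12(x_1+x_2-x_3-x_4)$. Then $y=\zeta+\xi+\eta$ and $m=\frac12(\xi-\eta)$, and for $\theta=0$ we have to solve
\begin{equation}\label{32.1}
 \left\{\begin{array}{l}
 \omega^2\xi''+\xi+\frac\gamma2g(y)+\mu\xi'=0,\\[1mm]
 \omega^2\eta''+(4+\gamma\beta)\eta+\frac\gamma2g(y)+\mu\eta'=0,\\[1mm]
 \omega^2\zeta''+\gamma g(y)+\mu\zeta'=0,
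 \end{array}\right.
\end{equation}
together with $\av{\xi\sin\tau}=0$ and
\begin{equation}\label{32.2}
 \av{s\,r(y)m'y'+\gamma b(y)y'^2+b(0)\big(2\xi'^2+(8+2\gamma\beta)\eta'^2\big)}=0 .
\end{equation}
We treat $\gamma$ as a small real parameter, with $s$ fixed. We write $\omega^2=1+\gamma\omega_1$, $\mu=\gamma\mu_1$ and
\[
 (\xi,\eta,\zeta)=\big(a_1\cos\tau,\,a_2\cos(2\tau+\varphi),\,\zeta_0\big)+\gamma\psi,
\]
where $\zeta_0\in\R$ and $\psi$ is orthogonal to the kernel of the self-adjoint operator
$\mathcal L:={\rm diag}(\pa_\tau^2+1,\pa_\tau^2+4,\pa_\tau^2)$. This incorporates the phase condition. After division of
(\ref{32.1}) by $\gamma$, the system is smooth up to $\gamma=0$.

At $\gamma=0$, its projection onto the range of $\mathcal L$ determines $\psi$ through an invertible linear operator, while the
remaining equations do not contain $\psi$. One of them is $\av{g(y)}=0$, which determines $\zeta_0$ because $g'>0$. Using
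$\av{g(y)\eta'}=2h_\varphi=-\av{g(y)\xi'}$, we can write the others as
\[
 \omega_1a_1=h_{a_1},\qquad(4\omega_1-\beta)a_2=h_{a_2},\qquad\mu_1a_1^2=2h_\varphi,\qquad2\mu_1a_2^2=-h_\varphi,\qquad s\Theta=1 .
\]
Elimination of $\omega_1$ and $\mu_1$ leaves $(h_\varphi,\Lambda,\Theta)=(0,\beta,1/s)$. By Lemma \ref{lem31} we thus have a regular solution for
$\gamma=0$, and the implicit function theorem provides one for $\gamma=s/k$ with $k$ large.
\qed

We now keep $k$ and $l$ fixed and give the light nodes a positive mass. This creates fast oscillations, and $\sigma$ has to
be chosen so that they are not resonant.

\begin{lem}\label{lem33}
For some $\sigma>0$, problem (\ref{P}) for the above chain has a regular solution.
\end{lem}
\proof
Every $w\in W$ is uniquely the sum of an affine interpolant as above, a vector $z$ vanishing at the heavy nodes, and a
constant vector of size $O(\sigma)$. In the coordinates $(x,z)$, the first equation in (\ref{P}) reads
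\[
 \left(\begin{array}{cc}k^2I+O(\sigma)&O(\sigma)\\ O(\sigma)&\sigma I+O(\sigma^2)\end{array}\right)
 \big(\omega^2\pa_\tau^2+\mu\pa_\tau\big)\left(\begin{array}{c}x\\ z\end{array}\right)+\na U(x,z)=0,
\]
where the matrix is constant in $\tau$ and smooth in $\sigma$. We use the phase condition from (\ref{four}) and write the
whole problem as $F_\sigma(x,\omega,\mu,z)=0$.

Since $\pa_zU(x,0)=0$ for all $x$, the smooth solution $(x^0,\omega^0,0)$ from Lemma \ref{lem32}, together with $z=0$, is a zero of
$F_0$. The derivative of $F_0$ there is block triangular. One diagonal block is, up to constant factors, the invertible
linearization of (\ref{four}), and the other is multiplication by $A(\tau):=\pa_z^2U(x^0(\tau),0)$. On each of the three parts
of the chain, $A(\tau)$ is a positive function of $\tau$ times a discrete Dirichlet Laplacian. In a fixed orthonormal basis we
therefore have $A={\rm diag}(A_1,\dots,A_J)$ with smooth positive functions $A_j$.

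In particular, $dF_0$ is bijective on smooth functions. By comparing powers of $\sigma$ we can thus construct a cubic polynomial
$Y_\sigma$ in $\sigma$, with smooth coefficients, such that $Y_0=(x^0,\omega^0,0,0)$ and $\|F_\sigma(Y_\sigma)\|\le C\sigma^4$.

Fix $d\in(0,\pi/J)$. For each $j$, the set of all $R>0$ with ${\rm dist}\big(R\int_0^{2\pi}\sqrt{A_j},2\pi\mathbb Z\big)<d$ has density
$d/\pi$. Hence there is a sequence $\sigma\searrow0$ along which $R=(\omega^0\sqrt\sigma)^{-1}$ lies in none of these sets. We restrict
$\sigma$ to this sequence and use the norm $\|z\|_{C^0}+\sigma\|z''\|_{C^0}$ for $z$. With respect to the splitting into
$(x,\omega,\mu)$ and $z$, the blocks of $dF_\sigma(Y_\sigma)$ have the following properties.
\begin{itemize}
\item The upper left block differs from its invertible limit by $O(\sigma)$.
\item The lower right block is $\sigma(\omega^0)^2\pa_\tau^2+A+O(\sigma)$. By Lemma \ref{lemA} it has an inverse of norm $O(\sigma^{-1/2})$.
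\item The lower left block is $O(\sigma)$, because $\pa_x\pa_zU(x,0)=0$.
\item The upper right block is $O(1)$. To see this for the derivative of $\av P$, we integrate by parts in the terms containing $z'$.
\end{itemize}
The Schur complement of the lower right block thus differs from an invertible operator by $O(\sigma^{1/2})$. Consequently,
$dF_\sigma(Y_\sigma)$ is invertible, and its inverse has norm $O(\sigma^{-3/2})$ as a map from $C^0\times\R^2$ to $C^2\times\R^2$.
Between these spaces, $d^2F_\sigma$ is bounded near $Y_0$, uniformly in $\sigma$. As $(\sigma^{-3/2})^2\sigma^4\to0$, the Newton-Kantorovich
theorem yields a regular zero of $F_\sigma$ at a distance $O(\sigma^{5/2})$ from $Y_\sigma$.
\qed

\subsection{The case $\chi\ne2$}

It remains to identify (\ref{ode}), at high densities, with a system as in Lemma \ref{lem21}.

\begin{lem}\label{lem34}
The conclusion of Theorem \ref{theo2} holds if $\chi\ne2$.
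\end{lem}
\proof
For $\delta>0$ we substitute $u_i=\delta^{-2}(1+\delta p_i)$, replace $w_i$ by $\delta^{-2}t+w_i$, and let a dot denote the derivative with
respect to $t/\delta$. On the mass level $\sum V_ip_i=0$, and with $\tilde g(y):=\alpha(y)-\alpha(-y)$, system (\ref{ode}) becomes
\begin{align*}
 V_i\dot w_i&=V_ip_i-\delta D\sum_{j\sim i}c_{ij}\big(e^{w_i-w_j}-1\big),\\
 V_i\dot p_i&=-\sum_{j\sim i}c_{ij}\tilde g(w_i-w_j)-\delta\sum_{j\sim i}c_{ij}\big\{\alpha(w_i-w_j)p_i-\alpha(w_j-w_i)p_j\big\}.
\end{align*}
Modulo constants in $w$, this is a smooth family of vector fields on $W\times W$. Its solutions satisfy
\begin{equation}\label{34.1}
 V_i\ddot w_i=-\sum_{j\sim i}c_{ij}\big\{\tilde g(w_i-w_j)+\delta f_{ij}\big\}+O(\delta^2)
\end{equation}
with
\begin{equation}\label{34.2}
 f_{ij}=\alpha(w_i-w_j)\dot w_i-\alpha(w_j-w_i)\dot w_j+De^{w_i-w_j}(\dot w_i-\dot w_j).
\end{equation}
For $j=i+1$ we insert $\dot w_i=\dot m_i+\frac12\dot y_i$ and $\dot w_j=\dot m_i-\frac12\dot y_i$ to find that
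\begin{equation}\label{34.3}
 \dot w_if_{ij}+\dot w_jf_{ji}=B(y_i)\dot m_i\dot y_i+\tilde b(y_i)\dot y_i^2,
\end{equation}
where $B(y)=\tilde g(y)+2D\sinh y$ and $\tilde b(y)=\frac12(\alpha(y)+\alpha(-y))+D\cosh y$. We set
\begin{equation}\label{34.4}
 \lambda:=\frac{B'(0)}{\tilde g'(0)},\qquad(g,r,b):=\frac{(\tilde g,\,B-\lambda\tilde g,\,\tilde b)}{\tilde g'(0)}
 \qquad\mbox{and}\qquad\kappa_i:=\tilde g'(0)c_i .
\end{equation}
Multiplying (\ref{34.1}) by $\dot w_i$ and summing gives (\ref{21.1}). Here we note that $\sum V_i\dot w_i=O(\delta)$, so that the projection
of $w$ onto $W$ changes both sides of (\ref{21.1}) only by $O(\delta^2)$.

We check that $(g,r,b)$ is admissible. By (\ref{alpha}), $\alpha'>0$ and hence $g'>0$, and clearly $b(0)>0$. With
$S(y):=\frac2y\sinh\frac y2$, an evaluation of (\ref{alpha}) gives
\[
 \alpha(y)=e^{\chi y/2}\frac{S(y)}{S((1-\chi)y)},\qquad\tilde g'(0)=\chi\qquad\mbox{and}\qquad
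 g(y)=y\,\frac{S(\chi y)S(y)}{S((1-\chi)y)} .
\]
From $\ln S(y)=\frac{y^2}{24}-\frac{y^4}{2880}+O(y^6)$ and $r=\frac{2D}\chi(\sinh y-g)$ we obtain
\begin{equation}\label{34.5}
 \begin{array}{c}
 \displaystyle g_3=\frac\chi{12},\qquad g_5=-\frac{\chi(\chi^2-4\chi+1)}{720},\qquad
 5g_5-9g_3^2=-\frac{\chi(\chi^2+5\chi+1)}{144},\\[4mm]
 \displaystyle r_3=\frac{D(2-\chi)}{6\chi}.
 \end{array}
\end{equation}
Thus (\ref{adm}) holds. We now take $N=M$, $V_i$ and $\kappa_i$ from Lemma \ref{lem33} and apply Lemma \ref{lem21}. For small $\delta$,
the vector $p$ is close to $\omega^0(w^0)'$, so that $u$ is positive and not constant in time.
\qed

\subsection{The case $\chi=2$}

If $\chi=2$, then $\alpha(y)=e^y$ and the above function $r$ vanishes. We therefore modify the links.

\begin{lem}\label{lem35}
The conclusion of Theorem \ref{theo2} also holds if $\chi=2$.
\end{lem}
\proof
Let $\vartheta>0$ be small. In a row of $M$ compartments, we replace each link $(i,j)$, $j=i+1$, by two links of conductance $2c_i$, with a new
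compartment of volume $\delta^2\vartheta c_i$ between them. We rescale the old variables as in Lemma \ref{lem34}, and write $\delta^{-2}\hat u$ and
$\delta^{-2}t+\hat w$ for the unknowns in the new compartment. For the link under consideration, let $y:=y_i$, $m:=m_i$,
\[
 A_i:=e^{w_i-\hat w}\qquad\mbox{and}\qquad J_i:=2\big\{A_i(1+\delta p_i)-\hat u/A_i\big\},
\]
and define $A_j$ and $J_j$ in the same way. With $Z:=\frac12(A_i^{-1}+A_j^{-1})=e^{\hat w-m}\cosh\frac y2$, the new unknowns satisfy
\begin{equation}\label{35.1}
 \delta\vartheta\dot{\hat u}=J_i+J_j,\qquad\delta\vartheta\dot{\hat w}=\vartheta(\hat u-1)-4D(Z-1).
\end{equation}
The link contributes $-c_iJ_i$ to $V_i\dot p_i$, and $-2\delta Dc_i(A_i-1)$ to $V_i(\dot w_i-p_i)$, and similarly at $j$.

For $\delta=0$ the right-hand sides in (\ref{35.1}) vanish if and only if
\[
 \hat u=Z^{-2}\cosh^2\tfrac y2\qquad\mbox{and}\qquad\vartheta(\hat u-1)=4D(Z-1).
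\]
For $|y|\le1$ and small $\vartheta$ this has a solution which is smooth in $(y,\vartheta)$ and even in $y$. Abbreviating $Q:=\sinh^2\frac y2$, we have
\begin{equation}\label{35.2}
 Z=1+\frac{\vartheta Q}{4D}+O(\vartheta^2)\qquad\mbox{and}\qquad J_i=-J_j=\tilde g(y,\vartheta):=\frac{2\sinh y}Z .
\end{equation}
At $\vartheta=0$, the Jacobian of these right-hand sides with respect to $(\hat u,\hat w)$ is triangular with diagonal $(-4,-4D)$.
For small $\vartheta>0$ the equilibria of the fast subsystem are thus exponentially stable.

We work on the mass level $\sum V_ip_i+\delta\vartheta\sum c_i\hat u=0$, with the projections of $w$ and $p$ onto $W$ as slow variables and all
pairs $(\hat u,\hat w-m)$ as fast variables. By Fenichel's theorem \cite{Fen}, a compact normally attracting manifold of equilibria of the
fast subsystem persists for small $\delta>0$ as a locally invariant, exponentially attracting graph over the slow variables, and this graph
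has any prescribed finite smoothness jointly with $\delta\ge0$. A nondegenerate periodic orbit of the flow on the graph is nondegenerate
for the full system, since the remaining Floquet multipliers have modulus less than $1$.

On the graph we have $p_i=\dot w_i+O(\delta)$. Up to $O(\delta)$, the derivatives $\dot{\hat u}$ and $\dot{\hat w}$ in (\ref{35.1}) are obtained by
differentiating the above equilibrium. Solving (\ref{35.1}) to first order in $\delta$, we arrive at (\ref{34.1}) with $\tilde g$ from (\ref{35.2}) and
\[
 f_{ij}=\frac{J_i-\tilde g}\delta+2D\dot A_i+O(\delta),\qquad f_{ji}=\frac{J_j+\tilde g}\delta+2D\dot A_j+O(\delta).
\]
These are linear in $(\dot m,\dot y)$, with coefficients that are smooth in $(y,\vartheta)$ up to $\vartheta=0$, where they reduce to (\ref{34.2}).
Two observations identify their contribution to (\ref{34.3}). Firstly, by the first equation in (\ref{35.1}),
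\[
 f_{ij}+f_{ji}=\Pi_y\dot y,\qquad\mbox{where}\quad
 \Pi:=\vartheta\hat u+2D(A_i+A_j)=\vartheta+4D(Z-1)+\frac{4D}Z\cosh^2\frac y2 .
\]
Secondly, if $\dot y=0$, then to first order in $\delta$ the system (\ref{35.1}) is the equilibrium problem in which the density $1$ at both ends of the
link is replaced by $\mu:=1+\delta\dot m$. Division by $\mu$ shows that then $J_i=-J_j=\mu\tilde g(y,\mu\vartheta)$. Hence the coefficient of $\dot m$ in
$\frac12(f_{ij}-f_{ji})$ is $\tilde g+\vartheta\tilde g_\vartheta$. Since
\[
 \dot w_if_{ij}+\dot w_jf_{ji}=\dot m(f_{ij}+f_{ji})+\tfrac12\dot y(f_{ij}-f_{ji}),
\]
we conclude that (\ref{34.3}) holds with the odd function $B=\Pi_y+\tilde g+\vartheta\tilde g_\vartheta$, and with $\tilde b(0)=1+D+O(\vartheta)$.

By (\ref{35.2}), $\Pi=\vartheta+4D\cosh^2\frac y2-\vartheta Q^2+O(\vartheta^2)$ and $\tilde g=2\sinh y\,(1-\frac{\vartheta Q}{4D})+O(\vartheta^2)$, and therefore
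\[
 B-(1+D)\tilde g=-\frac{\vartheta(1+D)}{2D}\,Q\sinh y+O(\vartheta^2)\qquad\mbox{in }C^\infty([-1,1]).
\]
The triple defined by (\ref{34.4}) thus has $r_3=-\frac{\vartheta(1+D)}{16D}+O(\vartheta^2)$, while $g$ and $b$ tend to the functions from
Lemma \ref{lem34} as $\vartheta\searrow0$. In view of (\ref{34.5}), it is admissible for some $\vartheta>0$. We fix this $\vartheta$, choose the chain by
Lemma \ref{lem33}, and apply Lemma \ref{lem21} to the flow on the graph. This gives the claim with $N=2M-1$.
\qed

{\sc Proof} of Theorem \ref{theo2}. \quad We combine Lemma \ref{lem34} and Lemma \ref{lem35}.
\qed

\section{Chambers joined by thin channels. Proof of Theorem \ref{theo1}}

\subsection{The domains}

We fix $N$, $V_i$ and $c_i$ as in Theorem \ref{theo2}. Let $K_1,\dots,K_N\subset\R^n$ be smoothly bounded convex domains with $|K_i|=V_i$ which are
rotationally symmetric about the $x_1$-axis, and whose boundaries are flat near this axis. We place them in this order along the axis, at
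consecutive distances $1$. Let $B_i\subset\R^{n-1}$ be the centered ball of measure $c_i$. For small $\eps>0$ we join $K_i$ to $K_{i+1}$ by the
cylinder with cross-section $\eps B_i$. We then round the re-entrant edges within distance $\eps$, by adding to the domain an $\eps$-scaled copy of a
fixed profile. The result is a smoothly bounded domain $\Om_\eps$ which is diffeomorphic to a ball, and $|\Om_\eps\setminus\bigcup K_i|\to0$.

For $f\in W^{1,2}(\Om_\eps)$ let
\[
 E(f):=\eps^{1-n}\int_{\Om_\eps}|\na f|^2\qquad\mbox{and}\qquad f_i:=\frac1{V_i}\int_{K_i}f .
\]
The straight part of the $i$-th channel has length $1-2\eps$. We map it affinely onto $Z_i:=(0,1)\times B_i$, with coordinates $(s,x')$. We write $f^i$ for the
transformed function, and $\bar f^i(s)$ for its mean over $B_i$. Constants $C$ will be independent of $\eps$.

\begin{lem}\label{lem41}
Let $q:=\frac{2n}{n-1}$. Then for all $f\in W^{1,2}(\Om_\eps)$ we have
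\begin{align}
 \|\pa_sf^i\|_{L^2(Z_i)}+\eps^{-1}\|\na_{x'}f^i\|_{L^2(Z_i)}&\le CE(f)^{1/2},\label{41.1}\\
 \|f-f_i\|_{L^q(K_i)}+|\bar f^i(0)-f_i|+|\bar f^i(1)-f_{i+1}|&\le C\eps^{\frac{n-1}{2n}}E(f)^{1/2},\label{41.2}\\
 \|f\|_{L^q(\Om_\eps)}&\le CE(f)^{1/2}+C\|f\|_{L^2(\Om_\eps)} .\label{41.3}
\end{align}
\end{lem}
\proof
Inequality (\ref{41.1}) results from the change of variables. By the Sobolev, trace and Poincar\'e inequalities in $K_i$, the norms of $f-f_i$
in $L^q(K_i)$ and $L^q(\pa K_i)$ are at most $C\eps^{(n-1)/2}E(f)^{1/2}$. By H\"older's inequality, the mean of $f$ over the mouth of an adjacent channel
therefore differs from $f_i$ by at most $C\eps^{(n-1)(\frac12-\frac1q)}E(f)^{1/2}=C\eps^{\frac{n-1}{2n}}E(f)^{1/2}$.

Each rounded part lies in a junction region $\mathcal J\subset\Om_\eps$ which is an $\eps$-scaled copy of a fixed Lipschitz domain, and whose closure contains
both the mouth and the adjacent end of the straight part. By scaling, the means of $f$ over these two discs differ from the mean $f_{\mathcal J}$ over $\mathcal J$
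by at most
\[
 C\eps^{1-\frac n2}\|\na f\|_{L^2(\mathcal J)}\le C\eps^{\frac12}E(f)^{1/2},
\]
and the same bound holds for $|\mathcal J|^{-1/q}\|f-f_{\mathcal J}\|_{L^q(\mathcal J)}$. This proves (\ref{41.2}). Together with (\ref{41.1}) and the Sobolev
inequality in $Z_i$, these estimates bound $f$ in $L^q$ on every chamber, junction and channel by $CE(f)^{1/2}+C\sum|f_i|$, which yields (\ref{41.3}).
\qed

\subsection{A fixed point problem and its limit}

We parametrize the orbit from Theorem \ref{theo2} over $\T$, with frequency $\omega^\star>0$, and denote its mass by $m^\star$. Over one period all $w_i$ increase by
the same constant. Hence there is $\lambda^\star\in\R$ such that $u_i^\star:=u_i$ and $v_i^\star:=e^{\lambda^\star t-w_i}$ are periodic functions of
$\tau=\omega^\star t$. We fix $L>0$ with $L+\lambda^\star-u_i^\star>0$ for all $i$, and let
\[
 p:=n+3,\qquad\cX_\eps:=\big(L^p(\Om_\eps\times\T)\big)^2\times\R^2\qquad\mbox{and}\qquad\cX_0:=\big(L^p(\T;\R^N)\big)^2\times\R^2 .
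\]
Let $\cM:\cX_\eps\to\cX_0$ replace functions by their means over the chambers. Let $\cI:\cX_0\to\cX_\eps$ replace vectors by functions which are constant on each chamber and
zero elsewhere. Both maps leave the scalar components unchanged. We norm $\cX_0$ so that $\cI$ is isometric, and then $\|\cM\|\le1$ and $\cM\cI={\rm id}$.

Given $X=(F,G,\omega,\lambda)\in\cX_\eps$, we successively solve the linear problems
\begin{equation}\label{lin}
 \left\{\begin{array}{l}
 \omega v_\tau-D\eps^{1-n}\Delta v+Lv=F,\\[1mm]
 \omega u_\tau-\eps^{1-n}\na\cdot(v^\chi\na z)+Lu=G,\qquad z:=u/v^\chi,
 \end{array}\right.
\end{equation}
in $\Om_\eps\times\T$ under no-flux boundary conditions, and put
\[
 \cT_\eps(X):=\Big((L+\lambda-u)v,\ \ Lu+m^\star-\av{\textstyle\int_{\Om_\eps}u},\ \
 \omega+\av{\textstyle\sum u_i(u_i^\star)'},\ \ \lambda+\av{\textstyle\sum V_i(v_i-v_i^\star)}\Big).
\]
For $X\in\cX_0$ we define $\cT_0(X)$ by the same formula, with $\sum V_iu_i$ in place of $\int u$, and with (\ref{lin}) replaced by
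\begin{equation}\label{lin0}
 \left\{\begin{array}{l}
 \displaystyle\omega V_iv_i'-D\sum_{j\sim i}c_{ij}(v_j-v_i)+LV_iv_i=V_iF_i,\\[4mm]
 \displaystyle\omega V_iu_i'-\sum_{j\sim i}c_{ij}\frac{u_jv_j^{-\chi}-u_iv_i^{-\chi}}{\int_0^1((1-s)v_i+sv_j)^{-\chi}ds}+LV_iu_i=V_iG_i .
 \end{array}\right.
\end{equation}
By (\ref{alpha}), the fraction equals $\alpha(\ln\frac{v_i}{v_j})u_j-\alpha(\ln\frac{v_j}{v_i})u_i$. Thus
\[
 X^\star:=\big((L+\lambda^\star-u^\star)v^\star,\,Lu^\star,\,\omega^\star,\,\lambda^\star\big)
\]
is a fixed point of $\cT_0$. The homogeneous evolutions in (\ref{lin0}) strictly contract the norm $\sum V_i|\cdot|$. Therefore, near $X^\star$ the
periodic solution of (\ref{lin0}) is unique, has $v_i>0$, and depends smoothly on $X$ with values in $W^{1,p}(\T;\R^{2N})$. In particular, $\cT_0$ is smooth near
$X^\star$, and $d\cT_0(X^\star)$ is compact.

We write $\mathcal B_\eps(\rho)$ for the closed ball in $\cX_\eps$ with center $\cI X^\star$ and radius $\rho$.

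\begin{lem}\label{lem42}
There is $\rho_0>0$ such that for all small $\eps$, the map $\cT_\eps$ is well-defined, continuous and compact on $\mathcal B_\eps(\rho_0)$. For each $k\ge2$ there is
$C=C(k)$ such that on this ball, the solutions of (\ref{lin}) satisfy
\begin{equation}\label{42.1}
 \frac1C\le v\le C\qquad\mbox{and}\qquad
 \|v_\tau\|_{L^p(\Om_\eps\times\T)}+\|z\|_{L^k(\Om_\eps\times\T)}+\av{E(v)+E(z)}\le C .
\end{equation}
\end{lem}
\proof
We take $\rho_0\le\omega^\star/2$. The operator $\eps^{1-n}\Delta$ generates a symmetric Markov semigroup, and (\ref{41.3}) is a Sobolev inequality of dimension
$\frac{2q}{q-2}=2n$ for its Dirichlet form $E$. By \cite[Section 2.4]{Dav}, at time $t$ this semigroup maps $L^p$ to $L^\infty$ with norm at most
$C(1+t^{-n/p})$. Since $p>n+1$, Duhamel's formula yields $\|v\|_{L^\infty}\le C\|F\|_{L^p}$. Let $F^\sharp$ be equal to
$(L+\lambda^\star-u_i^\star)v_i^\star$ on $K_i$ and to $1$ elsewhere. By comparison, the solution with source $F^\sharp$ is bounded from below by $\inf F^\sharp/L>0$.
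As $\|F-F^\sharp\|_{L^p}\le\rho_0+o(1)$, the lower bound for $v$ follows if $\rho_0$ and $\eps$ are small. Testing by $v$ bounds $\av{E(v)}$.

By a theorem of Lamberton \cite{Lam}, if $-A$ generates a symmetric Markov semigroup on a $\sigma$-finite measure space, then the solution of $f_t+Af=h$, $f(0)=0$,
satisfies $\|f_t\|_{L^p}\le C\|h\|_{L^p}$, the norms being taken in space and time. The constant can be chosen independently of $\eps$, as is seen by applying the theorem to the
disjoint union of any sequence of the domains $\Om_\eps$. Using it for the product of $v$ and a cut-off function in time, we obtain the bound for $v_\tau$.

For fixed $\eps$, standard theory \cite{LSU} shows that $v\in W^{2,1}_p$, so that $\na v$ is H\"older continuous because $p>n+2$. The second equation in (\ref{lin}) is thus
a linear parabolic equation for $u$ with bounded drift, and over one period its homogeneous evolution contracts the $L^1$ norm by the factor $e^{-2\pi L/\omega}$.
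Hence it has a unique periodic solution, and $\sup_\tau\|u\|_{L^1(\Om_\eps)}\le C$. For fixed $\eps$, the functions $u$, $v$ and $\na v$ are bounded in a H\"older space.
Together with uniqueness, this shows that $\cT_\eps$ is compact and continuous.

We finally test the equation for $u=v^\chi z$ by $|z|^{k-2}z$. We use
\[
 (v^\chi z)_\tau|z|^{k-2}z=\tfrac1k\big(v^\chi|z|^k\big)_\tau+\big(1-\tfrac1k\big)(v^\chi)_\tau|z|^k,
\]
and integrate in time, starting at an instant at which $\int|z|^k$ does not exceed its mean. For $Y:=|z|^{k/2}$ and $p':=\frac p{p-1}$ this gives
\begin{equation}\label{42.2}
 \sup_\tau\|Y\|_{L^2(\Om_\eps)}^2+\av{E(Y)}\le C\int_\T\int_{\Om_\eps}\big(1+|v_\tau|+|G|\big)\big(1+Y^2\big)
 \le C+C\|Y\|^2_{L^{2p'}(\Om_\eps\times\T)} .
\end{equation}
By (\ref{41.3}) and interpolation, the left-hand side controls the square of the norm of $Y$ in $L^{2(n+1)/n}(\Om_\eps\times\T)$. Thus
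$\|z\|_{L^{k(n+1)/n}}\le C+C\|z\|_{L^{kp'}}$. Since $p'<\frac{n+1}n$, interpolation with the $L^1$ bound shows that $\|z\|_{L^{k(n+1)/n}}\le C$.
The estimate for $\av{E(z)}$ then follows from (\ref{42.2}) with $k=2$.
\qed

We decrease $\rho_0$, if necessary, so that $\cT_0$ is defined on the ball of radius $\rho_0$ about $X^\star$, and we identify the limit of $\cT_\eps$.

\begin{lem}\label{lem43}
As $\eps\searrow0$, we have
\[
 \sup_{X\in\mathcal B_\eps(\rho_0)}\big\|\cT_\eps(X)-\cI\cT_0(\cM X)\big\|_{\cX_\eps}\to0 .
\]
\end{lem}
\proof
Let $\eps\searrow0$ along a sequence, and let $X_\eps\in\mathcal B_\eps(\rho_0)$. We pass to subsequences without mention, and may assume that
$\cM X_\eps\rightharpoonup X_0$ in $\cX_0$. The corresponding solutions of (\ref{lin0}) are bounded in $W^{1,p}(\T)$. They hence converge uniformly to the solution belonging to $X_0$,
so that $\cT_0(\cM X_\eps)\to\cT_0(X_0)$. It is therefore sufficient to show that the solutions $(u,v)$ of (\ref{lin}) approach, in $L^{2p}(\Om_\eps\times\T)$,
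the piecewise constant extension of the solution of (\ref{lin0}) belonging to $X_0$.

Let $\psi_i$ be equal to $1$ on $K_i$ and the adjacent rounded parts, affine in $x_1$ on the adjacent straight parts, and zero on the rest of $\Om_\eps$, in such a way that
$\psi_i$ is continuous. Then $E(\psi_i)\le C$. By (\ref{lin}) and (\ref{42.1}), $\int u\psi_i$ and $\int v\psi_i$ are bounded in $W^{1,2}(\T)$, and they differ from $V_iu_i$ and $V_iv_i$ by $o(1)$ in
$L^2(\T)$. Thus $u_i\to u_i^0$ and $v_i\to v_i^0$ in $L^2(\T)$. By (\ref{41.2}) and (\ref{42.1}), it follows that
\[
 v\to v_i^0,\qquad u\to u_i^0\qquad\mbox{and}\qquad z\to z_i^0:=u_i^0(v_i^0)^{-\chi}\qquad\mbox{in }L^k(K_i\times\T)\mbox{ for all }k<\infty,
\]
while the norms of $u$ and $v$ in $L^k((\Om_\eps\setminus\bigcup K_i)\times\T)$ tend to zero. It remains to find the equations for $(u^0,v^0)$.

Averaging the first equation in (\ref{lin}) over the cross-sections of the $i$-th channel gives
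\[
 \frac D{(1-2\eps)^2}\,\bar v^i_{ss}=\eps^{n-1}\big(\omega\bar v^i_\tau+L\bar v^i-\bar F^i\big).
\]
The right-hand side is $O(\eps^{(n-1)/2})$ in $L^2((0,1)\times\T)$ by (\ref{42.1}). In view of (\ref{41.2}), we infer that
\[
 \bar v^i\to\tilde v:=(1-s)v_i^0+sv_{i+1}^0\qquad\mbox{in }L^2\big(\T;W^{1,2}((0,1))\big),
\]
and (\ref{41.1}) then shows that $v^i\to\tilde v$ in $L^2(Z_i\times\T)$.

Again by (\ref{41.1}) and (\ref{41.2}), $z^i$ converges weakly in $L^2(\T;W^{1,2}(Z_i))$ to a function $\tilde z(s,\tau)$ with $\tilde z(0,\cdot)=z_i^0$ and
$\tilde z(1,\cdot)=z_{i+1}^0$. As $v^i$ is bounded and converges strongly, $(v^i)^\chi z^i_s\rightharpoonup\tilde v^\chi\tilde z_s$ in $L^2(Z_i\times\T)$.
We test the second equation in (\ref{lin}) by smooth functions of $(s,\tau)$ with compact support in $(0,1)\times\T$. All terms except the diffusive one vanish in the limit,
because the volume of the channel does. Hence $\tilde v^\chi\tilde z_s$ is independent of $s$, that is,
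\[
 \tilde v^\chi\tilde z_s=\frac{z_{i+1}^0-z_i^0}{\int_0^1\tilde v^{-\chi}ds}.
\]
Testing both equations in (\ref{lin}) by products of $\psi_i$ and smooth functions of $\tau$, and recalling that $|B_i|=c_i$, we now find that $(u^0,v^0)$ solves
(\ref{lin0}) with data $X_0$.
\qed

The nondegeneracy asserted in Theorem \ref{theo2} enters through the following observation.

\begin{lem}\label{lem44}
The operator ${\rm id}-d\cT_0(X^\star)$ is an isomorphism of $\cX_0$.
\end{lem}
\proof
By compactness it is enough to prove injectivity. Let $(\tilde F,\tilde G,\tilde\omega,\tilde\lambda)$ lie in the kernel, and let $(\tilde u,\tilde v)$ be the associated variation of
the solution of (\ref{lin0}). Then $\tilde G=L\tilde u-\av{\sum V_i\tilde u_i}$. Summing the linearized equations for $\tilde u_i$ and averaging shows that
$\av{\sum V_i\tilde u_i}=0$, and thereupon that $\sum V_i\tilde u_i\equiv0$.

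With $\tilde w_i:=-\tilde v_i/v_i^\star$, taken modulo constant vectors, $(\tilde u,\tilde w)$ and $\tilde\omega$ therefore solve the variational equation (\ref{var}) for (\ref{ode}).
By nondegeneracy, $\tilde\omega=0$, and $(\tilde u,\tilde w)$ is a multiple of the derivative of the orbit. This multiple is zero, because $\av{\sum\tilde u_i(u_i^\star)'}=0$ and
$(u^\star)'\not\equiv0$. Hence $\tilde u=0$ and $\tilde v=\phi(\tau)v^\star$ with a periodic scalar function $\phi$, and the equation for $\tilde v$ reduces to
$\omega^\star\phi'=\tilde\lambda$. Thus $\tilde\lambda=0$ and $\phi$ is constant, and $\av{\sum V_i\tilde v_i}=0$ gives $\phi=0$. Consequently, $\tilde F=\tilde G=0$.
\qed

We can now pass from the compartment system to (\ref{0}).

{\sc Proof} of Theorem \ref{theo1}. \quad
Let $\mathcal R:=({\rm id}-d\cT_0(X^\star))^{-1}$, so that $\mathcal R-{\rm id}$ is compact. The map
$\mathcal N_0(X):=X+\mathcal R(\cT_0(X)-X)$ fixes $X^\star$ and has vanishing derivative there. For every sufficiently small $\rho\in(0,\rho_0)$ it therefore maps the ball of radius $\rho$
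about $X^\star$ into that of radius $\rho/2$. We define
\[
 \mathcal N_\eps(X):=\cT_\eps(X)+\cI(\mathcal R-{\rm id})\cM\big(\cT_\eps(X)-X\big),\qquad X\in\mathcal B_\eps(\rho).
\]
This map is continuous and compact by Lemma \ref{lem42}. By Lemma \ref{lem43}, $\mathcal N_\eps-\cI\mathcal N_0\cM\to0$ uniformly on $\mathcal B_\eps(\rho)$.
For small $\eps$, Schauder's theorem thus provides a fixed point $X\in\mathcal B_\eps(\rho)$ of $\mathcal N_\eps$. The element $Y:=\cT_\eps(X)-X$ satisfies
$Y+\cI(\mathcal R-{\rm id})\cM Y=0$. Applying $\cM$ gives $\mathcal R\cM Y=0$, and hence $Y=0$.

Let $(u,v)$ be the corresponding solution of (\ref{lin}). Integrating its second equation over $\Om_\eps\times\T$ shows that $\av{\int u}=m^\star$. Therefore $G=Lu$, and
\begin{equation}\label{fin}
 \omega u_\tau=\eps^{1-n}\na\cdot\Big(\na u-\chi\frac uv\na v\Big),\qquad\omega v_\tau=D\eps^{1-n}\Delta v+(\lambda-u)v
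\end{equation}
in $\Om_\eps\times\T$, with no-flux boundary conditions and with $\int u\equiv m^\star$. Since $u$ is H\"older continuous and $v$ is positive, Schauder theory \cite{LSU}, applied
alternately to the two equations, shows that $u$ and $v$ are smooth up to the boundary. If $u(\cdot,\tau)$ changed sign for some $\tau$, then by the strong maximum principle
$\int|u|$ would strictly decrease over the following period, which is impossible. Thus $u\ge0$, and then $u>0$. Moreover, $G=Lu$ implies that the chamber means of $u$ are within a distance
$C\rho$ of $u^\star$ in $L^p(\T)$. As $u^\star$ is not constant, we have $u_\tau\not\equiv0$ provided that $\rho$ was chosen small enough.

By (\ref{fin}), the functions
\[
 \eps^{n-1}u\big(x,\omega\eps^{n-1}t\big)\qquad\mbox{and}\qquad e^{-\lambda\eps^{n-1}t}\,v\big(x,\omega\eps^{n-1}t\big)
\]
solve (\ref{0}) in $\Om_\eps$ and have mass $\eps^{n-1}m^\star$. They have the asserted periodicity properties, where $\varrho<1$ because the integral of the second component
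strictly decreases. Finally, (\ref{0}) is invariant under $(u,v)\mapsto(R^2u,v)(Rx,R^2t)$. With $R:=|\Om_\eps|^{1/n}\to(\sum V_i)^{1/n}$ we obtain a domain of unit volume and a
solution of mass $R^{2-n}\eps^{n-1}m^\star$, which is less than $m_0$ for small $\eps$.

Being periodic and not stationary, $u$ does not converge. The periodic function $\na v/v$ cannot tend to zero either, for otherwise it would vanish identically, and $u$ would be a
periodic solution of the heat equation and hence constant.
\qed

\section{Appendix}

The following consequence of the Liouville-Green approximation was used in Lemma \ref{lem33}.

\begin{lem}\label{lemA}
Let $A\in C^\infty(\T)$ be positive, and let $d>0$. Then there exist $\sigma_0>0$ and $C>0$ with the following property. If $\sigma\in(0,\sigma_0)$ and
\[
 {\rm dist}\Big(\sigma^{-1/2}\int_0^{2\pi}\sqrt A\,,\ 2\pi\mathbb Z\Big)\ge d,
\]
then for each $f\in C^0(\T)$ the equation $\sigma z''+Az=f$ has a unique solution $z\in C^2(\T)$, and
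\[
 \|z\|_{C^0}+\sigma\|z''\|_{C^0}\le C\sigma^{-1/2}\|f\|_{C^0}.
\]
\end{lem}
\proof
By the Fredholm alternative and the equation itself, it is sufficient to prove the bound for $\|z\|_{C^0}$. Let $\phi(\tau):=\sigma^{-1/2}\int_0^\tau\sqrt A$ and
$Y:=e^{i\phi}\big(A^{1/4}z+i\sqrt\sigma A^{-1/4}z'\big)$. Then
\[
 Y'=\frac{A'}{4A}e^{2i\phi}\,\overline Y+i\sigma^{-1/2}A^{-1/4}e^{i\phi}f .
\]
By Gronwall's lemma, $|Y|+|Y'|\le C|Y(0)|+C\sigma^{-1/2}\|f\|_{C^0}$ on $[0,2\pi]$. We integrate the equation for $Y$, and integrate by parts in the first term using
$e^{2i\phi}=\frac{\sqrt\sigma}{2i\sqrt A}(e^{2i\phi})'$. This gives
\[
 |Y(2\pi)-Y(0)|\le C\sqrt\sigma\,|Y(0)|+C\sigma^{-1/2}\|f\|_{C^0}.
\]
By periodicity, $Y(2\pi)=e^{i\phi(2\pi)}Y(0)$, and $|e^{i\phi(2\pi)}-1|\ge2\sin\frac d2$ by assumption. For small $\sigma$ we conclude that
$|Y(0)|\le C\sigma^{-1/2}\|f\|_{C^0}$, and the claim follows.
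\qed

\end{document}
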